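\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\symm}{\mathcal{S}^N}
\newcommand{\psd}{\mathcal{S}^N_{+}}
\newcommand{\pd}{\mathcal{S}^N_{++}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The Luttinger-Ward formalism and bold Feynman diagrams\\
via a Gaussian minimization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
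Self-consistent many-body perturbation theory is built on the Luttinger-Ward
functional and its expansion in bold Feynman diagrams. For Gibbs measures on
$\R^N$, Lin and Lindsey constructed this functional, extended it continuously
to singular Green's functions, and proved that the bold diagrams give its
asymptotic series. We give short, self-contained proofs of all three theorems.
The functional is written as the minimum of a Gaussian expectation over
quadratic counterterms. Its construction and its boundary values then follow
from Fatou's lemma, Jensen's inequality and dominated convergence. The bold
diagrams are identified by one sign-reversing involution, which makes both the
bare self-energy series and its resummation unnecessary.
\end{abstract}

\section{Introduction}

The Luttinger-Ward (LW) formalism \cite{LW} describes an interacting system
through a functional $\Phi$ of its Green's function $G$. The derivative of
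$\Phi$ is the self-energy $\Sigma$, and both are expanded in `bold' Feynman
diagrams, whose lines carry $G$ itself. The traditional derivation rearranges
series that may diverge, and for fermions there is numerical evidence that the
functional can fail to exist \cite{KFG}.

For Gibbs measures on $\R^N$, Lin and Lindsey made the formalism rigorous in
\cite{LL2}, after an announcement in \cite{LL0}. Their theory has three main
theorems: the variational structure that defines $\Phi$
\cite[Theorem 3.1]{LL2}, the continuous extension of $\Phi$ to singular $G$
\cite[Theorem 3.18]{LL2}, and the bold diagrammatic expansion
\cite[Theorem 4.1]{LL2}. The first is proved by way of the regularity theory of
conjugate functions. The second uses compactly supported approximations,
Prokhorov's theorem and semi-continuity of the entropy. The third uses
epi-convergence and a chain of comparisons with bare series, and it relies on
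the resummation theorem of a companion paper \cite[Theorem 4.12]{LL1}.

\subsection{Contributions}

We prove these three theorems at full strength, as
Theorems~\ref{thm:var}, \ref{thm:ext} and \ref{thm:bold}, without using any
result of \cite{LL0,LL1,LL2}. The proofs are organized around the formula
\begin{equation}\label{eq:intro}
 e^{\Phi[G]/2}=\min_{S=S^\top}\ \E_{x\sim\mc N(0,G)}
 \exp\Big(-U(x)-\tfrac12\big(x^\top Sx-\Tr[SG]\big)\Big),
\end{equation}
where $U$ is the interaction and the minimizer is $\Sigma[G]$.

Fatou's lemma shows that the minimum is attained, and this gives the
variational structure. After the substitution $x=G^{1/2}y$, the right-hand side
makes sense for singular $G$. The same application of Fatou's lemma gives its
lower semi-continuity, and dominated convergence at a fixed $S$ gives its upper
semi-continuity. For small interactions the implicit function theorem describes
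the minimizer. Finally, we substitute the sum of the skeleton diagrams for $S$
in the critical point equation and see that the terms cancel in pairs. This
last step replaces the skeleton decomposition of \cite{LL1} and the analysis of
its symmetry factors.

Besides calculus and integration theory, we use only Wick's formula and the
exponential formula for set partitions. Both are stated below.

\subsection{Related works}

The Gibbs measures considered here form an exponential family. Our proof of
Theorem~\ref{thm:var} is a condensed version of the classical argument for such
families \cite{BN,Brown}, and \eqref{eq:intro} is the Legendre transform
rewritten against a Gaussian measure. Neither idea is new. The transformation
and projection rules, and the scaling argument of section~\ref{sec:scaling},
come from \cite{LL2}.

The relation between higher Legendre transforms and irreducible diagrams goes
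back to \cite{DM,CJT}; see also \cite{CFR}. Quadratic counterterms that cancel
reducible diagrams are familiar in physics. The closest formulation to ours is
the shifted action of Rossi, Werner, Prokof'ev and Svistunov \cite{RWPS}, who
deduce the cancellation from the bold expansion. We prove the cancellation
directly and deduce the expansion. Counterterms are computed by M\"obius
inversion over subdiagrams in \cite{Bor}, overlapping subdiagrams are studied
in \cite{Rei}, and the equivalence in Lemma~\ref{lem:2PI} appears in
\cite{FST}. Uncrossing by submodularity is a standard device of graph theory.
We have not found the proofs of Theorems~\ref{thm:ext} and \ref{thm:bold} given
here in the literature.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the setting. In section~\ref{sec:lw} we
construct the LW functional, derive \eqref{eq:intro} and state the continuous
extension theorem. Section~\ref{sec:bold} treats the bold diagrams, and
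section~\ref{sec:boundary} proves the continuous extension.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic quantities}

We write $\symm\supset\psd\supset\pd$ for the real symmetric, positive
semidefinite and positive definite $N\times N$ matrices. Gradients on $\symm$
are taken in the inner product $\langle A,G\rangle=\frac12\Tr[AG]$, as in
\cite{LL2}. An \emph{interaction} is a measurable function $U:\R^N\to\R$. Its
partition function and free energy are
\[
 Z[A]=\int_{\R^N}e^{-\frac12x^\top Ax-U(x)}\ud x\in(0,\infty],
 \qquad \Omega[A]=-\log Z[A],\qquad A\in\symm .
\]
The set $\dom\Omega=\{A:Z[A]<\infty\}$ is convex, because $Z$ is convex. For
$A\in\dom\Omega$, the Gibbs measure $\mu_A$ has density
$\rho_A=e^{-\frac12x^\top Ax-U}/Z[A]$. Its Green's function is
$G[A]=\int xx^\top\ud\mu_A$, when this integral converges. We add $U$ as an
argument, or the dimension as a subscript, when these vary.

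For $G\in\pd$, let $\E_G$ be the expectation over $x\sim\mc N(0,G)$. For
$S\in\symm$ put
\[
 q_S(x)=x^\top Sx-\Tr[SG],\qquad
 W_{G,U}(S)=\E_G\,e^{-U-\frac12q_S}\in(0,\infty].
\]
The polynomial $q_S$ is linear in $S$, has mean zero, and is nonconstant if
$S\ne0$. Writing out the Gaussian density gives
\begin{equation}\label{eq:ZW}
 \tfrac12\Tr[AG]-\Omega[A]=\log W_{G,U}(A-G^{-1})+\tfrac12\log\det(2\pi eG).
\end{equation}

\emph{Wick's formula} \cite{Iss} says that $\E_G[x_{a_1}\cdots x_{a_{2r}}]$ is
a sum over the pairings of the $2r$ factors, each pair $x_a,x_b$ contributing
$G_{ab}$. Suppose some disjoint pairs of factors $x_ax_b$ are replaced by their
centered versions $x_ax_b-G_{ab}$. By inclusion-exclusion, this removes exactly
the pairings that contain at least one of those pairs. For example,
\begin{equation}\label{eq:GSG}
 \tfrac12\,\E_G\big[(xx^\top-G)\,q_S\big]=GSG .
\end{equation}

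\subsection{Growth conditions}

The following conditions are those of \cite{LL2}.

\begin{defn}
An interaction $U$ has \emph{weak growth} if $\dom\Omega$ is open and, for some
$C\ge0$,
\begin{equation}\label{eq:lower}
 U(x)\ge-C(1+\norm{x}^2)\qquad\text{for all }x .
\end{equation}
It has \emph{strong growth} if for each $\alpha\in\R$ there is $b$ such that
$U(x)\ge\alpha\norm{x}^2-b$ for all $x$.
\end{defn}

The bound \eqref{eq:lower} makes $\dom\Omega$ nonempty. Strong growth gives
$\dom\Omega=\symm$, so it implies weak growth. An example of strong growth is
the \emph{generalized Coulomb interaction}
\begin{equation}\label{eq:coulomb}
 U(x)=\frac18\sum_{i,j=1}^Nv_{ij}x_i^2x_j^2 ,
\end{equation}
where the symmetric matrix $v$ is positive definite, or has nonnegative entries
and a positive diagonal.

\subsection{Measures and entropy}

Let $\mc M_2$ be the set of probability measures on $\R^N$ with finite second
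moments, and let $\mc G(\mu)=\int xx^\top\ud\mu$. The entropy $H(\mu)$ is
$-\int\rho\log\rho\ud x$ if $\mu$ has a density $\rho$, and $-\infty$
otherwise. We recall the Gibbs inequality.

\begin{lem}\label{lem:gibbs}
Assume \eqref{eq:lower} and let $\mu\in\mc M_2$. Then
$\Psi(\mu):=H(\mu)-\int U\ud\mu$ is well defined in $[-\infty,\infty)$, and
\[
 \Psi(\mu)\le\tfrac12\Tr[A\,\mc G(\mu)]-\Omega[A]\qquad\text{for all }A\in\symm,
\]
with equality if $\mu=\mu_A$.
\end{lem}

\begin{proof}
By \eqref{eq:lower}, $\int U\ud\mu>-\infty$. So we may assume that $\mu$ has a
density $\rho$ and that $A\in\dom\Omega$. Where $\rho>0$,
\[
 -\rho\log\rho-\rho U-\rho\big(\tfrac12x^\top Ax-\Omega[A]\big)
 =\rho\log(\rho_A/\rho)\le\rho_A-\rho ,
\]
with equality if $\rho=\rho_A$. The case $U=0$, $A=I$ bounds $-\rho\log\rho$
above by an integrable function, so $\Psi(\mu)$ is well defined. Now integrate.
\end{proof}

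\section{The Luttinger-Ward formalism}\label{sec:lw}

\subsection{Variational structure of the free energy}

For $G\in\symm$, and with $\sup\emptyset=-\infty$, define
\[
 \mc F[G]=\sup\Big\{H(\mu)-\int U\ud\mu\ :\ \mu\in\mc M_2,\ \mc G(\mu)=G\Big\}.
\]

\begin{thm}[Variational structure]\label{thm:var}
Let $U$ have weak growth. Then
\begin{align}
 \Omega[A]&=\inf_{G\in\psd}\big(\tfrac12\Tr[AG]-\mc F[G]\big)
   &&\text{for all }A\in\symm,\label{eq:dual1}\\
 \mc F[G]&=\inf_{A\in\symm}\big(\tfrac12\Tr[AG]-\Omega[A]\big)
   &&\text{for all }G\in\symm.\label{eq:dual2}
\end{align}
The function $\mc F$ is finite exactly on $\pd$. The functions $\Omega$ and
$\mc F$ are smooth and strictly concave on $\dom\Omega$ and $\pd$,
respectively. The map $A\mapsto G[A]=\nabla\Omega[A]$ is a bijection from
$\dom\Omega$ onto $\pd$, and its inverse is $\nabla\mc F$.
\end{thm}

The proof uses two lemmas, each of which will be needed again. The first does
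not require $\dom\Omega$ to be open.

\begin{lem}\label{lem:local}
Assume \eqref{eq:lower}, and let $D$ be the interior of $\dom\Omega$. On $D$,
the function $\Omega$ is smooth with negative definite Hessian, and
$\nabla\Omega[A]=G[A]$. This gradient is a diffeomorphism onto an open set
$R\subset\pd$; call its inverse $A[G]$. For $G\in R$, equation
\eqref{eq:dual2} holds and the infimum is attained at $A[G]$. On $R$, the
function $\mc F$ is smooth with negative definite Hessian, and
$\nabla\mc F[G]=A[G]$.
\end{lem}

\begin{proof}
If $A\in D$, then $A-\delta I\in\dom\Omega$ for some $\delta>0$. Near $A$ we
may therefore differentiate $Z$ under the integral any number of times. This
gives $\nabla\Omega[A]=G[A]$, and the second derivative of $\Omega$ in the
direction $B$ is $-\frac14\operatorname{Var}_{\mu_A}(x^\top Bx)$. Since
$\rho_A>0$, we have $G[A]\succ0$, and the variance is positive for $B\neq0$.
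Hence $\nabla\Omega$ is injective on the convex set $D$. By the inverse
function theorem it is a diffeomorphism onto an open set.

For $G\in R$, Lemma~\ref{lem:gibbs} gives
$\mc F[G]\le\frac12\Tr[AG]-\Omega[A]$ for every $A$, with equality at
$A=A[G]$. Differentiating this equality in $G$ gives $\nabla\mc F[G]=A[G]$. So
the Hessian of $\mc F$ is the inverse of that of $\Omega$.
\end{proof}

\begin{lem}\label{lem:fatou}
Fix $G\in\pd$. Let interactions $U_n$ converge pointwise to an interaction $U$,
and let $S_n\in\symm$ be arbitrary. Then there is $S\in\symm$ such that
\[
 W_{G,U}(S)\le\liminf_{n\to\infty}W_{G,U_n}(S_n).
\]
\end{lem}

\begin{proof}
Passing to a subsequence, we may assume that the lower limit is a finite limit.
If $S_n$ has a limit point $S$, apply Fatou's lemma. Otherwise
$\norm{S_n}\to\infty$, and $S_n/\norm{S_n}\to B\ne0$ along a subsequence. The
polynomial $q_B$ is nonconstant with mean zero, so it is negative on a nonempty
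open set. On that set $-U_n-\frac12q_{S_n}\to+\infty$ pointwise. Fatou's lemma
then gives $W_{G,U_n}(S_n)\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Let $G\in\pd$. Lemma~\ref{lem:fatou}, applied with $U_n=U$ and a minimizing
sequence $S_n$, shows that $W_{G,U}$ attains its infimum. By \eqref{eq:ZW},
the function $\frac12\Tr[AG]-\Omega[A]$ attains its minimum at some
$A\in\dom\Omega$. This set is open, so the gradient vanishes there, that is,
$G[A]=G$. Thus $R=\pd$ in Lemma~\ref{lem:local}. It remains to treat
$G\notin\pd$ and to prove \eqref{eq:dual1}.

If $G\notin\pd$, choose $z\ne0$ with $z^\top Gz\le0$, fix $A\in\dom\Omega$, and
let $A_s=A+szz^\top$. As $s\to+\infty$, the trace $\Tr[A_sG]$ does not
increase, while $Z[A_s]\to0$ by dominated convergence. So the infimum in
\eqref{eq:dual2} is $-\infty$, and by Lemma~\ref{lem:gibbs} so is $\mc F[G]$.

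Lemma~\ref{lem:gibbs} also gives `$\le$' in \eqref{eq:dual1}. For the converse,
restrict $e^{-\frac12x^\top Ax-U}\ud x$ to the set
$\{\norm{x}\le n,\ U(x)\le n\}$, with $n$ large. Let $Z_n$ be its mass and
$\mu_n$ its normalization. Then
$\frac12\Tr[A\,\mc G(\mu_n)]-\Psi(\mu_n)=-\log Z_n$, which tends to $\Omega[A]$
by monotone convergence.
\end{proof}

\subsection{The LW functional and the Dyson equation}

The LW functional and the self-energy are defined by
\[
 \Phi[G]=2\mc F[G]-\log\det(2\pi eG),\qquad \Sigma[G]=\tfrac12\nabla\Phi[G].
\]
Thus the derivative of $\Phi$ in the direction $B$ is $\Tr[\Sigma[G]B]$. Since
$\nabla\mc F[G]=A[G]$, we have $\Sigma[G]=A[G]-G^{-1}$. Under weak growth,
therefore, the Dyson equation $G^{-1}=A-\Sigma[G]$ has the unique solution
$G=G[A]$ in $\pd$ for each $A\in\dom\Omega$.

For any interaction $U$ and $G\in\pd$, set
\[
 m[G,U]=\inf_{S\in\symm}W_{G,U}(S).
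\]
Lemma~\ref{lem:local} and \eqref{eq:ZW} now give \eqref{eq:intro}, in the form
\begin{equation}\label{eq:key}
 \Phi[G,U]=2\log m[G,U]=2\log W_{G,U}\big(\Sigma[G,U]\big).
\end{equation}
This holds for all $G\in\pd$ under weak growth, and for all $G\in R$ under
\eqref{eq:lower} alone.

\subsection{Transformation and projection rules}

In dimension zero, $U$ is the constant $U(0)$. We then set $m_0=e^{-U(0)}$ and
$\Phi_0=-2U(0)$.

\begin{prop}\label{prop:rules}
Let $U$ be an interaction.
\begin{enumerate}
\item[(a)] If $G\in\pd$ and $T$ is invertible, then
$m[TGT^\top,U]=m[G,U\circ T]$.
\item[(b)] If $U$ depends only on the first $p$ coordinates, then
\[
 m_N[I,U]=\inf_{S_1\in\mc S^p}W_{I,U}(S_1\oplus0)=m_p[I,U].
\]
\end{enumerate}
\end{prop}

\begin{proof}
The substitution $x=Ty$ gives $W_{TGT^\top,U}(S)=W_{G,U\circ T}(T^\top ST)$,
which proves (a). For (b), let $S_1$ be the upper-left $p\times p$ block of
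$S$. Averaging $q_S$ over the last $N-p$ coordinates gives $q_{S_1\oplus0}$.
Jensen's inequality in those coordinates yields
$W_{I,U}(S)\ge W_{I,U}(S_1\oplus0)$, and the right-hand side is the
$p$-dimensional $W_{I,U}(S_1)$.
\end{proof}

Weak growth is preserved by invertible linear changes of variables. So (a) and
\eqref{eq:key} give the transformation rule
$\Phi[TGT^\top,U]=\Phi[G,U\circ T]$ for interactions of weak growth.

\subsection{Continuous extension to the boundary}

\begin{thm}[Continuous extension]\label{thm:ext}
Let $U$ be continuous and of strong growth. Then $\Phi_N[\,\cdot\,,U]$ extends
to a continuous function on $\psd$. If $G\in\psd$ has rank $p$, and the columns
of $V\in\R^{N\times p}$ are an orthonormal basis of $(\ker G)^\perp$, then
\[
 \Phi_N[G,U]=\Phi_p[V^\top GV,\,U\circ V].
\]
\end{thm}

In particular $\Phi_N[G_p\oplus0,U]=\Phi_p[G_p,U(\,\cdot\,,0)]$ for
$G_p\in\mc S^p_{++}$. The proof is given in section~\ref{sec:boundary}.

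\section{The bold diagrammatic expansion}\label{sec:bold}

The diagrammatic notation in the next theorem is defined in
section~\ref{sec:skeleton}.

\begin{thm}[Bold expansion]\label{thm:bold}
Let $U$ have weak growth, let $G\in\pd$, and assume that $\E_G|U|^r<\infty$ for
all $r\ge1$.
\begin{enumerate}
\item[(i)] There are coefficients $\Phi^{(k)}\in\R$ and $\Sigma^{(k)}\in\symm$
such that, for every $M$, as $\ve\to0^+$,
\[
 \Phi[G,\ve U]=\sum_{k=1}^M\Phi^{(k)}\ve^k+O(\ve^{M+1}),\qquad
 \Sigma[G,\ve U]=\sum_{k=1}^M\Sigma^{(k)}\ve^k+O(\ve^{M+1}).
\]
\item[(ii)] If $U$ is a homogeneous quartic polynomial, then
$\Phi^{(k)}=\frac1{2k}\Tr[G\Sigma^{(k)}]$.
\item[(iii)] If $U$ is a generalized Coulomb interaction, then $\Sigma^{(k)}$
equals
\begin{equation}\label{eq:skelsum}
 \mathbf S^{(k)}:=\sum_{\Gamma}\frac{\mathbf F_\Gamma}{|\mathrm{Aut}\,\Gamma|},
\end{equation}
the sum over the skeleton diagrams $\Gamma$ of order $k$ with propagator $G$.
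\end{enumerate}
\end{thm}

\begin{rem}
In \cite{LL2} this theorem is proved for continuous $U$ under the standing
assumption $|U(x)|\le c\,e^{c'\norm{x}}$ \cite[Assumption 2.5]{LL2}. That
assumption implies our moment condition for every $G$. Some such hypothesis is
needed. For $U(x)=e^{x^4}$ on $\R$, taking $S=0$ gives
$\Phi[G,\ve U]\le-2\,\E_G[1-e^{-\ve U}]$, so $\Phi[G,\ve U]/\ve\to-\infty$ by
Fatou's lemma.
\end{rem}

\subsection{Existence of the series}\label{sec:series}

We prove (i). Write $\ve=t^2$, so that $t$ can range over a full neighborhood
of $0$, and let $w(S,t)=W_{G,t^2U}(S)$.

Choose $\delta>0$ with $\E_Ge^{2\delta\norm{x}^2}<\infty$. By
\eqref{eq:lower}, the integrand $e^{-t^2U-q_S/2}$ is at most
$2e^{\delta\norm{x}^2}$ for $(S,t)$ near the origin. Each of its derivatives in
$(S,t)$ is the same integrand times a polynomial in $x$, $U(x)$ and $t$. By the
moment condition and the Cauchy-Schwarz inequality, each derivative has an
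integrable majorant. So $w$ is smooth near the origin and may be differentiated
under the expectation.

The equation $\nabla_Sw=0$ reads
\begin{equation}\label{eq:crit}
 \E_G\Big[(xx^\top-G)\,e^{-t^2U-\frac12q_S}\Big]=0 .
\end{equation}
It holds at the origin. By \eqref{eq:GSG}, the derivative in $S$ of its
left-hand side there is the invertible map $B\mapsto-GBG$. The implicit
function theorem gives a smooth, locally unique solution $S(t)$ with $S(0)=0$.
By uniqueness, $S(t)$ is even in $t$.

Since $w(\,\cdot\,,t)$ is finite near $S(t)$, identity \eqref{eq:ZW} shows that
$A=G^{-1}+S(t)$ is interior to $\dom\Omega[\,\cdot\,,t^2U]$. Equation
\eqref{eq:crit} says that $G[A,t^2U]=G$. Hence Lemma~\ref{lem:local} and
\eqref{eq:key} apply to $t^2U$ at $G$, and
\[
 \Sigma[G,t^2U]=S(t),\qquad \Phi[G,t^2U]=\phi(t):=2\log w(S(t),t).
\]
Both are smooth even functions of $t$ that vanish at $0$. Taylor's theorem
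proves (i). \qed

\subsection{Relating the two series}\label{sec:scaling}

We prove (ii). For $t>0$, the interaction $t^2U=U\circ(t^{1/2}I)$ has weak
growth. The transformation rule gives
$\Phi[sG,t^2U]=\Phi[G,s^2t^2U]=\phi(st)$ for small $t>0$ and $s$ near $1$.
Differentiating at $s=1$ yields $\Tr[G\,S(t)]=t\phi'(t)$. Now compare the
Taylor coefficients of $t^{2k}$. \qed

\subsection{Skeleton diagrams}\label{sec:skeleton}

From here to the end of the section, $U$ is given by \eqref{eq:coulomb}. Thus
\[
 -U(x)=\frac18\sum_{a,b,c,d}u_{abcd}\,x_ax_bx_cx_d,\qquad
 u_{abcd}=-v_{ac}\delta_{ab}\delta_{cd}.
\]

We recall the definitions of \cite{LL1}. A \emph{vertex}, or interaction line,
has four half-edges numbered $1,2,3,4$. A \emph{labeled diagram} $\gamma$ on a
finite nonempty set $X$ of vertices is a pairing of all but two of their
half-edges. The pairs are its \emph{edges}, the two unpaired half-edges are its
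\emph{legs}, and $|X|$ is its order. It is a \emph{skeleton} if it is connected
and remains so whenever at most two edges are deleted.

Once the legs are ordered, $\gamma$ has a value $\mathbf F_\gamma(i,j)$,
computed as follows. Give the legs the indices $i$ and $j$, and give every
other half-edge an index in $\{1,\dots,N\}$. Multiply a factor $u_{abcd}$ for
each vertex and a factor $G_{ab}$ for each edge. Then sum over the indices
other than those of the legs.

The labeled skeletons on $\{1,\dots,k\}$ with ordered legs are permuted by a
group of order $8^kk!$. This group permutes the vertices and, at each vertex,
applies the eight permutations that preserve the partition
$\{\{1,2\},\{3,4\}\}$. It leaves values unchanged. Its orbits are the skeleton
diagrams $\Gamma$ in \eqref{eq:skelsum}, and the symmetry factor
$|\mathrm{Aut}\,\Gamma|$ is the order of a stabilizer. By the orbit-stabilizer
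theorem, $8^kk!\,\mathbf S^{(k)}$ is the sum of $\mathbf F_\gamma$ over labeled
skeletons with ordered legs. For instance, the twelve choices of legs at $k=1$
give the Hartree-Fock term
$\mathbf S^{(1)}_{ij}=-\frac12\delta_{ij}\sum_lv_{il}G_{ll}-v_{ij}G_{ij}$.

Exchanging the legs transposes $\mathbf F_\gamma$. So $\mathbf S^{(k)}$ is
symmetric, and
\begin{equation}\label{eq:labeled}
 \tfrac12q_{\mathbf S^{(k)}}=\frac1{8^kk!}\sum_\gamma Q_\gamma,\qquad
 Q_\gamma:=\sum_{a,b}\mathbf F_\gamma(a,b)\,(x_ax_b-G_{ab}),
\end{equation}
where $\gamma$ runs over the labeled skeletons on $\{1,\dots,k\}$ with
unordered legs.

For a set $Y$ of vertices, let $e(Y)$ be the number of edges with both ends in
$Y$. Then
\[
 d(Y):=4|Y|-2e(Y)
\]
counts the half-edges at $Y$ that are not paired within $Y$, and it is even.
Checking one edge at a time gives $e(Y\cap Y')+e(Y\cup Y')\ge e(Y)+e(Y')$, so
\begin{equation}\label{eq:submod}
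 d(Y\cap Y')+d(Y\cup Y')\le d(Y)+d(Y').
\end{equation}

\begin{lem}\label{lem:2PI}
A labeled diagram on $X$ is a skeleton if and only if $d(Y)\ge4$ for every
nonempty proper subset $Y\subset X$.
\end{lem}

\begin{proof}
Suppose that $c$ edges join $Y$ to $X\setminus Y$ and that $\ell\in\{0,1,2\}$
legs lie at $Y$. Then $d(Y)=c+\ell$ and $d(X\setminus Y)=c+2-\ell$. The smaller
of these is even and equals $c$ or $c+1$. So it is at least $4$ exactly when
$c\ge3$.
\end{proof}

\subsection{Cancellation of the diagrams}

Add to the vertices $1,\dots,n$ a \emph{root} with two distinguishable
half-edges. A \emph{rooted graph} of order $n$ is a pairing of all $4n+2$
half-edges in which the two at the root are not paired together. It need not be
connected. Call $X\subset\{1,\dots,n\}$ a \emph{skeleton insertion} if $d(X)=2$
and $d(Y)\ge4$ for every nonempty proper subset $Y\subset X$. By
Lemma~\ref{lem:2PI}, this says that the edges inside $X$ form a labeled
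skeleton on $X$.

\begin{lem}\label{lem:toggle}
In every rooted graph, $\sum_{\mc X}(-1)^{|\mc X|}=0$, where $\mc X$ runs over
all families of pairwise disjoint skeleton insertions, including the empty
family.
\end{lem}

\begin{proof}
Let $K$ be the set of vertices, other than the root, in the component of the
root. Then $d(K)=2$. Any $Y\subset\{1,\dots,n\}$ that meets $K$ has
$d(Y)\ge2$, since a path from $Y$ to the root must leave $Y$ and $d(Y)$ is
even. Hence a minimal subset $X_0\subset K$ with $d(X_0)=2$ is a skeleton
insertion.

If a skeleton insertion $X$ meets $X_0$, then \eqref{eq:submod} gives
\[
 d(X\cap X_0)\le2+2-d(X\cup X_0)\le2 .
\]
So $X\cap X_0$ is a proper subset of neither $X$ nor $X_0$, and $X=X_0$. Thus
$X_0$ is disjoint from every other skeleton insertion. Adding or removing $X_0$
is therefore a sign-reversing involution on the families $\mc X$.
\end{proof}

\begin{prop}\label{prop:cancel}
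The formal power series $S=\sum_{k\ge1}\mathbf S^{(k)}\ve^k$ satisfies
\begin{equation}\label{eq:formal}
 \E_G\Big[(xx^\top-G)\,e^{-\ve U-\frac12q_S}\Big]=0 ,
\end{equation}
where the exponential is expanded in $\ve$ and integrated term by term.
\end{prop}

\begin{proof}
We use the exponential formula \cite[Section 5.1]{Sta},
\[
 \exp\Big(\sum_{k\ge1}P_k\frac{z^k}{k!}\Big)
 =\sum_{n\ge0}\frac{z^n}{n!}\sum_{\pi}\prod_{X\in\pi}P_{|X|},
\]
in which $\pi$ runs over the set partitions of $\{1,\dots,n\}$. Take $z=\ve/8$
and use \eqref{eq:labeled}. The coefficient of $\ve^n/(8^nn!)$ in
$e^{-\ve U-q_S/2}$ is then a sum over the choices of a family $\mc X$ of
disjoint nonempty subsets of $\{1,\dots,n\}$ and of a labeled skeleton
$\gamma_X$ on each $X\in\mc X$. Each $X$ contributes the factor
$-Q_{\gamma_X}$. Each remaining vertex contributes the factor
$\sum u_{abcd}x_ax_bx_cx_d$.

Multiply by $x_ix_j-G_{ij}$, regarded as a root whose half-edges carry the
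indices $i$ and $j$, and apply Wick's formula. It pairs up the half-edges of
the root, the legs of the $\gamma_X$, and the half-edges of the remaining
vertices. The quadratic factors are centered, so neither the root nor any
$\gamma_X$ is paired with itself. Together with the edges of the $\gamma_X$,
each such pairing therefore forms a rooted graph $\Lambda$ in which every
$X\in\mc X$ is a skeleton insertion. Conversely, a rooted graph $\Lambda$ and a
family $\mc X$ of disjoint skeleton insertions arise from exactly one term,
since $\gamma_X$ must consist of the edges of $\Lambda$ inside $X$.

That term has a factor $u$ at each vertex and a factor $G$ on each edge of
$\Lambda$, summed over all indices except those at the root. So it equals
$(-1)^{|\mc X|}$ times a number that does not depend on $\mc X$. By
Lemma~\ref{lem:toggle}, the terms with a given $\Lambda$ sum to zero.
\end{proof}

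\begin{proof}[Proof of Theorem~\ref{thm:bold}(iii)]
Insert $S(t)$ into \eqref{eq:crit} and take Taylor series at $t=0$. We may
differentiate under the expectation by section~\ref{sec:series}, so
$\sum_{k\ge1}\Sigma^{(k)}\ve^k$ also solves \eqref{eq:formal}. But
\eqref{eq:formal} has only one solution of the form
$S=\sum_{k\ge1}S_k\ve^k$ with $S_k\in\symm$. Indeed, by \eqref{eq:GSG}, its
coefficient of $\ve^k$ is $-GS_kG$ plus an expression in $S_1,\dots,S_{k-1}$.
Hence $\Sigma^{(k)}=\mathbf S^{(k)}$ for all $k$.
\end{proof}

\section{Proof of the continuous extension}\label{sec:boundary}

We prove Theorem~\ref{thm:ext}.

\paragraph{Setup.}
Let $G$ and $V$ be as in the theorem, and put $G_p=V^\top GV$. Since $U\circ V$
has strong growth, $\Phi_p[G_p,U\circ V]$ is finite. A function with a finite
limit at every point of the closure of its domain extends continuously to that
closure. So it suffices to show that $\Phi_N[G_n,U]\to\Phi_p[G_p,U\circ V]$
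whenever $G_n\in\pd$ and $G_n\to G$.

Complete $V$ to an orthogonal matrix $O=[V,V']$, and let $T_n=G_n^{1/2}O$. Then
$T_nT_n^\top=G_n$, and
\[
 T_n\to T:=G^{1/2}O=[\,VG_p^{1/2},\,0\,].
\]
In particular $U\circ T$ depends only on the first $p$ coordinates.
Proposition~\ref{prop:rules} gives
\[
 m_N[G_n,U]=m_N[I,U\circ T_n],\qquad m_p[G_p,U\circ V]=m_N[I,U\circ T].
\]
By \eqref{eq:key}, it remains to show that $m[I,U\circ T_n]\to m[I,U\circ T]$.
Note that $U\circ T_n\to U\circ T$ pointwise, because $U$ is continuous.

\paragraph{Lower bound.}
Let $S_n$ minimize $W_{I,U\circ T_n}$. Lemma~\ref{lem:fatou} gives
\[
 m[I,U\circ T]\le\liminf_{n\to\infty}m[I,U\circ T_n].
\]

\paragraph{Upper bound.}
Fix $S=S_1\oplus0$ with $S_1\in\mc S^p$. Since $T^\top T=G_p\oplus0$, the
matrix $I+S+\alpha T^\top T$ is positive definite for some large $\alpha$.
Hence there is $\delta>0$ such that $I+S+\alpha T_n^\top T_n\succeq\delta I$
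for all large $n$. By strong growth, $U(x)\ge\frac\alpha2\norm{x}^2-b$ for some
$b$, and so
\[
 \tfrac12y^\top(I+S)y+U(T_ny)\ge\tfrac\delta2\norm{y}^2-b .
\]
Dominated convergence now gives $W_{I,U\circ T_n}(S)\to W_{I,U\circ T}(S)$.
Therefore
\[
 \limsup_{n\to\infty}m[I,U\circ T_n]\le W_{I,U\circ T}(S_1\oplus0).
\]
By Proposition~\ref{prop:rules}(b), the infimum of the right-hand side over
$S_1$ is $m[I,U\circ T]$. This completes the proof. \qed

\end{document}
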